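\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\wconv}{\rightharpoonup}
\newcommand{\wsconv}{\overset{*}{\rightharpoonup}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\Pos}{\mathcal{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\title{Nonlinear evolution equations with general memory:\\
Existence via time discretisation and a characterisation of the stable kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

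\begin{document}
\maketitle

\begin{abstract}
We study $v'+Av+BKv=f$, where $A:V_A\to V_A'$ is monotone and coercive, $B:V_B\to V_B'$ induces an inner product, and $K$ is a Volterra convolution operator. No embedding between $V_A$ and $V_B$ is assumed. Eikmeier, Emmrich, and Kreusler proved well-posedness for exponential kernels. We prove it for every nonzero measure that is of positive type after multiplication by an exponential weight, and we show that the implicit Euler method converges strongly and uniformly in time. The condition on the kernel is sharp: it is necessary for the solutions to depend Lipschitz continuously on the data for all $A$ and $B$. An explicit kernel shows that it is not necessary for existence and uniqueness alone.
\end{abstract}

\section{Introduction}
\subsection{Problem statement and main result}

This paper deals with the initial value problem
\begin{equation}\label{P}
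v'+Av+BKv=f\quad\text{in }(0,T),\qquad v(0)=v_0,\qquad
(Kv)(t)=u_0+\int_{[0,t]}v(t-s)\,k(\mathrm{d}s).
\end{equation}
The kernel $k$ is a signed measure, and integrable functions are regarded as measures. The operator $A$ acts on a real reflexive Banach space $V_A$ and is hemicontinuous, monotone, and coercive, with growth of order $p-1$. The operator $B$ is linear, symmetric, bounded, and strongly positive on a real Hilbert space $V_B$. The two spaces are related only through a real Hilbert space $H$ and the dense, continuous embeddings
\begin{equation}\label{embed}
V:=V_A\cap V_B\subset V_C\subset H=H'\subset V_C'\subset V',\qquad C\in\{A,B\},
\end{equation}
where $V$ is separable. A model case is $\partial_tv+|v|^{p-2}v-\Delta Kv=f$ with $V_A=L^p(\Omega)$, $V_B=H_0^1(\Omega)$, and a supercritical exponent $p$.

Eikmeier, Emmrich, and Kreusler \cite[Theorem~4.2]{EEK} proved that, for $k(t)=\lambda e^{-\lambda t}$ and $p>2$, a time discretisation converges weakly to a weakly continuous solution. They also proved uniqueness and stability. Their argument rests on the differential equation that $Kv$ satisfies for this kernel, and they describe the exponential case as a first step in the framework \eqref{embed}. We determine how far their theory extends.

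For $\omega\ge0$, we write $k\in\Pos_\omega(T)$ if $e^{-\omega t}k$ is of positive type on $(0,T)$, that is, if
\begin{equation}\label{pos}
\int_0^Te^{-2\omega t}(k*\varphi)(t)\,\varphi(t)\diff t\ge0\quad\text{for all }\varphi\in L^2(0,T).
\end{equation}
The precise assumptions on $A$ and $B$, which allow all $p\in(1,\infty)$, and the notion of solution are given in Section~\ref{S3}.

\begin{theorem}\label{ThmIntro}
For a signed Radon measure $k\ne0$ on $[0,\infty)$, the following are equivalent.
\begin{itemize}
\item[(a)] For every $T>0$ there is $\omega\ge0$ with $k\in\Pos_\omega(T)$.
\item[(b)] For every $T>0$, all spaces as in \eqref{embed}, and all $A$, $B$ satisfying $(\mathbf A)$, $(\mathbf B)$, the following holds. Problem \eqref{P} has exactly one solution for all $u_0\in V_B$, $v_0\in H$, $f\in L^{p'}(0,T;V_A')+L^1(0,T;H)$. The solution belongs to $\C([0,T];H)$, and any two solutions with $f-\tilde f\in L^1(0,T;H)$ satisfy
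\begin{equation}\label{Lip}
\|v-\tilde v\|_{\C([0,T];H)}\le c\left(\|v_0-\tilde v_0\|_H+\|u_0-\tilde u_0\|_{V_B}+\|f-\tilde f\|_{L^1(0,T;H)}\right),
\end{equation}
where $c$ may depend on $k$, $T$, $A$, and $B$.
\end{itemize}
\end{theorem}

Condition (a) imposes no regularity, sign, or monotonicity on $k$. It covers fractional and oscillating kernels, and also certain kernels with discrete delays. Existence is obtained from the implicit Euler method, which converges strongly in $L^\infty(0,T;H)$ (Theorem~\ref{MainThm}). This strengthens \cite{EEK} for the exponential kernel and the scheme used there as well. We also prove continuity with respect to weak* convergence of the kernel (Theorem~\ref{ThmKernel}).

The key observation is that every nonzero kernel of positive type controls the primitive of $v$ in $L^\infty(0,T;V_B)$ (Lemma~\ref{LemCoerc}). This controls the term $Bu_0$. It also shows that mollification in time alone produces admissible test functions.

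One might expect that (a) is already forced by existence and uniqueness. This is false (Theorem~\ref{ThmExotic}), so \eqref{Lip} cannot be removed from (b). We do not characterise the kernels for which existence alone holds.

\subsection{Literature overview}

For Volterra equations and kernels of positive type in general, see Gripenberg, Londen, and Staffans \cite{GLS} and Pr\"uss \cite{Pruess}. A constant kernel turns \eqref{P} into a damped equation of second order, as studied by Lions and Strauss \cite{LS} and by Emmrich and Thalhammer \cite{ET}. Crandall, Londen, and Nohel \cite{CLN} allow both operators to be nonlinear but require an embedding between the underlying spaces. Trostorff \cite{Trostorff} treats inclusions with operator-valued kernels in exponentially weighted Hilbert spaces, under a strict positivity condition on the material law.

The closest work is \cite{EEK}. Eikmeier and Emmrich \cite{EE} extended its existence result to set-valued right-hand sides, again for the exponential kernel. More recently, Ishizaka \cite{Ishizaka} considered linear, possibly degenerate $A$ and bounded completely monotone kernels. He also shows that such memory gives no coercivity in $L^2(0,T;V_B)$. Tsukamoto \cite{Tsukamoto} proved well-posedness and weak* stability for measure kernels when both operators act on $W_0^{1,p}$ and their sum is coercive along trajectories. To our knowledge, general kernels of positive type have not been treated in the setting \eqref{P}, \eqref{embed}.

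Several of our tools have precedents. Lemma~\ref{LemCoerc} is in the spirit of Staffans' inequality \cite{Staffans}, which bounds $k*\varphi$ by the quadratic form for certain positive definite kernels. Mollification in time is the classical route to energy identities, see Strauss \cite{Strauss}. Averaged quadrature weights that preserve positivity were used by McLean, Thom\'ee, and Wahlbin \cite{MTW}. The separation argument in Section~\ref{S6} is related to the S-procedure behind converse passivity theorems, see Khong and van der Schaft \cite{KS}. In our case the instability has to be produced by a single autonomous monotone operator without memory.

\subsection{Organisation of the paper}

Section~\ref{S2} fixes the notation, and Section~\ref{S3} contains the assumptions and the basic estimate for the memory term. In Section~\ref{S4}, we prove convergence of the time discretisation and thereby existence. Section~\ref{S5} treats uniqueness and continuous dependence. Section~\ref{S6} is devoted to the necessity of the condition on the kernel.

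\section{Notation}\label{S2}

We abbreviate $L^r(0,T;X)$, $W^{1,r}(0,T;X)$, $\C([0,T];X)$ by $L^r(X)$, $W^{1,r}(X)$, $\C(X)$, and put $p'=p/(p-1)$. Duality pairings are written $\langle\cdot,\cdot\rangle$, and $(\cdot,\cdot)$ is the inner product of $H$. The letter $c$ stands for a generic constant.

A \emph{kernel} is a finite signed Borel measure $m$ on $[0,T)$, with total variation $\|m\|$. Functions are extended by zero to negative times unless stated otherwise, and all convolutions are restricted to $[0,T]$. Thus $\|m*w\|_{L^r(X)}\le\|m\|\,\|w\|_{L^r(X)}$. We put
\[
(Jw)(t)=\int_0^tw(s)\diff s,\qquad (Jm)(t)=m([0,t]),
\]
so that $J(m*w)=m*Jw=(Jm)*w$. We write $m_\ell\wsconv m$ if $\sup_\ell\|m_\ell\|<\infty$ and $Jm_\ell\to Jm$ in $L^1(0,T)$. This is weak* convergence in the dual of $\C_0([0,T))$.

Finally, let
\begin{gather*}
\X=\{w\in L^p(V_A)\cap L^\infty(H):Jw\in L^\infty(V_B)\},\qquad
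\F=L^{p'}(V_A')+L^1(H)+W^{1,1}(V_B'),\\
\|w\|_\E=\|w\|_{L^\infty(H)}+\|Jw\|_{L^\infty(V_B)},\qquad \|w\|_\X=\|w\|_{L^p(V_A)}+\|w\|_\E .
\end{gather*}

\section{Main assumptions and preliminary results}\label{S3}

\noindent\textbf{Assumption $(\mathbf A)$.} \emph{The operator $A:V_A\to V_A'$ is hemicontinuous and monotone. There are $p\in(1,\infty)$, $\mu_A,\beta_A>0$, $c_A\ge0$ such that, for all $v\in V_A$,}
\[
\langle Av,v\rangle\ge\mu_A\|v\|_{V_A}^p-c_A,\qquad \|Av\|_{V_A'}\le\beta_A\big(1+\|v\|_{V_A}^{p-1}\big).
\]

\noindent\textbf{Assumption $(\mathbf B)$.} \emph{The operator $B:V_B\to V_B'$ is linear, bounded, and symmetric, and $\|v\|_B:=\langle Bv,v\rangle^{1/2}$ is a norm equivalent to $\|v\|_{V_B}$.}

\medskip
\noindent\textbf{Assumption $(\mathbf K)$.} \emph{The kernel $k$ is nonzero, and $k\in\Pos_\omega(T)$ for some $\omega\ge0$.}

\medskip
The data always satisfy $u_0\in V_B$, $v_0\in H$, and $f\in L^{p'}(V_A')+L^1(H)$. As usual, $A$ induces a bounded, hemicontinuous, monotone map $L^p(V_A)\to L^{p'}(V_A')$. We use Minty's lemma in the following form. If $y_\ell\wconv y$ in $L^p(V_A)$ and $Ay_\ell\wconv a$ in $L^{p'}(V_A')$, then
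\begin{equation}\label{Minty}
\limsup_{\ell\to\infty}\int_0^Te^{-2\omega t}\langle Ay_\ell-a,y_\ell-y\rangle\diff t\le0\quad\Longrightarrow\quad a=Ay .
\end{equation}
Indeed, monotonicity gives $\int_0^Te^{-2\omega t}\langle a-Az,y-z\rangle\diff t\ge0$ for all $z\in L^p(V_A)$, and hemicontinuity then gives $a=Ay$.

\begin{definition}
A \emph{solution} of \eqref{P} is a function $v\in\X$ such that
\begin{equation}\label{sol}
v+JAv+B(k*Jv)=v_0+J(f-Bu_0)\quad\text{in }V',\text{ almost everywhere in }(0,T).
\end{equation}
\end{definition}

For $k(t)=\lambda e^{-\lambda t}$, we have $k*v=\lambda Jv-\lambda k*Jv$ and $Jv=\lambda^{-1}k*v+J(k*v)$. Hence $Jv\in L^\infty(V_B)$ if and only if $Kv\in L^\infty(V_B)$, and the definition agrees with that of \cite{EEK}.

For $m\in\Pos_\omega(T)$ and $w\in L^2(V_B)$, put
\[
Q_m(w;t)=\int_0^te^{-2\omega s}\langle B(m*w)(s),w(s)\rangle\diff s .
\]
Expanding $1_{(0,t)}w$ in a $B$-orthonormal basis shows that $Q_m(w;t)\ge0$ for all $t\in[0,T]$. The set $\Pos_\omega(T)$ is a convex cone. It increases with $\omega$, because integration by parts gives
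\begin{equation}\label{weight}
\int_0^T\theta q\diff t\ge0\quad\text{if $Jq\ge0$ and $\theta\ge0$ is Lipschitz and nonincreasing.}
\end{equation}

\begin{example}\label{Ex}
Assumption $(\mathbf K)$ holds in each of the following cases.

(i) $k\ne0$ is integrable, nonnegative, nonincreasing, and convex, or $k\ne0$ is the restriction of a real continuous positive definite function. These are classical kernels of positive type \cite[Chapter~16]{GLS}. Examples are $t^{-\alpha}$ with $0<\alpha<1$ and $e^{-\lambda t}\cos\xi t$ with $\lambda\ge0$.

(ii) $k$ is any kernel with $k(\{0\})>0$. Indeed, the total variation of $e^{-\omega t}k$ on $(0,T)$ tends to zero as $\omega\to\infty$.

(iii) $k$ is Lipschitz, $k(0)>0$, and $k'$ has bounded variation. To see this, let $\Phi=J\varphi$, $a=e^{-\omega T}|\Phi(T)|$, and $b=\|e^{-\omega t}\Phi\|_{L^2(0,T)}$. Then $k*\varphi=k(0)\Phi+k'*\Phi$ and $\|e^{-\omega t}(k'*\Phi)\|_{L^2(0,T)}\le cb/\omega$. Integration by parts bounds \eqref{pos} from below by $\frac12k(0)a^2+\omega k(0)b^2-c(ab+b^2)$, with $c$ independent of $\omega$. This is nonnegative for large $\omega$.
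\end{example}

\begin{lemma}[Control of the primitive]\label{LemCoerc}
Assume $(\mathbf B)$ and $(\mathbf K)$, and let $k_\ell\in\Pos_\omega(T)$ with $k_\ell\wsconv k$. There are $c$ and $\ell_0$ such that
\begin{equation}\label{coerc}
\|(Jw)(t)\|_B^2\le c\max_{0\le s\le t}Q_m(w;s)
\end{equation}
for all $w\in L^2(V_B)$, all $t\in[0,T]$, and all $m\in\{k\}\cup\{k_\ell:\ell\ge\ell_0\}$.
\end{lemma}

\begin{proof}
Put $m^\omega=e^{-\omega s}m$. The symmetric form
\[
q_m(y,z)=\int_0^T\big(\langle B(m^\omega*y),z\rangle+\langle B(m^\omega*z),y\rangle\big)\diff s
\]
is positive semidefinite on $L^2(V_B)$. Its seminorm $|\cdot|_m$ is invariant under translations that keep the support in $[0,T]$, and $|1_{(0,t)}e^{-\omega s}w|_m^2=2Q_m(w;t)$. For $\varphi\in\C_c^\infty(0,T)$, extended by zero, and $x\in V_B$, we have
\[
q_m(y,\varphi x)=\int_0^T\psi_m(t)\langle By(t),x\rangle\diff t,\qquad
\psi_m(t)=\int_{[0,T)}\big(\varphi(t+s)+\varphi(t-s)\big)\,m^\omega(\mathrm ds).
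\]
Since $|\varphi x|_m^2\le2\|m\|\,\|\varphi\|_{L^2}^2\|x\|_B^2$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{CS}
\Big\|\int_0^T\psi_m(t)y(t)\diff t\Big\|_B\le c\,|y|_m .
\end{equation}

The sum of $k^\omega$ and its reflection is a nonzero measure on $(-T,T)=\bigcup_{0<t<T}(-t,T-t)$. We can therefore fix $\varphi$ and $t_*\in(0,T)$ with $\psi_k(t_*)=2$. The integrand in the definition of $\psi_m$ vanishes at $s=T$, so integration by parts gives $\|\psi_{k_\ell}-\psi_k\|_{\C^1([0,T])}\le c\|Jk_\ell-Jk\|_{L^1}$. Hence there are $\ell_0$ and $\delta\in(0,T-t_*)$ such that $\psi_m\ge1$ and $|\psi_m'|\le c$ on $[t_*,t_*+\delta]$ for all $m$ in the statement.

Let $R^2=2\max_{s\le t}Q_m(w;s)$, and let $0\le a\le b\le t$ with $b-a\le\delta$. The triangle inequality gives $|1_{(a,b)}e^{-\omega s}w|_m\le2R$. We translate this function so that its support starts at $t_*$ and apply \eqref{CS}. This shows that
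\[
W(b):=\int_a^b\psi_m(t_*+s-a)e^{-\omega s}w(s)\diff s\quad\text{satisfies}\quad\|W(b)\|_B\le cR .
\]
With $\chi(s)=e^{\omega s}/\psi_m(t_*+s-a)$, we obtain
\[
\Big\|\int_a^bw\diff s\Big\|_B=\Big\|\chi(b)W(b)-\int_a^b\chi'W\diff s\Big\|_B\le cR .
\]
It remains to sum over at most $1+T/\delta$ such intervals.
\end{proof}

Residuals $g\in L^1(V')$ will be measured by
\[
|g|_*=\sup\Big\{\Big|\int_0^te^{-2\omega s}\langle g,w\rangle\diff s\Big|:\ t\in[0,T],\ w\in L^\infty(V),\ \|w\|_\X\le1\Big\}.
\]

\begin{lemma}\label{LemRes}
We have $|g|_*\le c\|g\|_\F$ for $g\in\F$. If $m_\ell\wsconv0$ and $y\in W^{1,1}(V_B')$, then $|m_\ell*y|_*\to0$.
\end{lemma}

\begin{proof}
For $y\in W^{1,1}(V_B')$ and $0\le r\le t$, integration by parts gives
\[
\Big|\int_r^te^{-2\omega s}\langle y(s-r),w(s)\rangle\diff s\Big|\le c\|y\|_{W^{1,1}(V_B')}\|Jw\|_{L^\infty(V_B)} .
\]
The case $r=0$ and H\"older's inequality prove the first claim. Integrating with respect to $m_\ell(\mathrm dr)$ gives $|m_\ell*y|_*\le c\|y\|_{W^{1,1}(V_B')}$, uniformly in $\ell$. By density, it thus suffices to consider $y\in W^{1,1}(H)$. In that case, $m_\ell*y=(Jm_\ell)y(0)+(Jm_\ell)*y'\to0$ in $L^1(H)$.
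\end{proof}

\section{Main result: existence via time discretisation}\label{S4}
\subsection{Time discretisation}

Let $\tau=T/N$ and $t_n=n\tau$. Given weights $\kappa_0,\dots,\kappa_{N-1}$ and data $u^0\in V_B$, $v^0\in H$, $f^n\in V_A'+H$, we seek $v^n\in V$ such that
\begin{equation}\label{scheme}
\frac{v^n-v^{n-1}}{\tau}+Av^n+B\Big(u^0+\sum_{j=1}^n\kappa_{n-j}v^j\Big)=f^n,\qquad n=1,\dots,N .
\end{equation}
We consider a sequence of such problems with $N=N_\ell\to\infty$ and initial data $u_\ell^0$, $v_\ell^0$. Let $v_\ell$ and $f_\ell$ equal $v^n$ and $f^n$ on $(t_{n-1},t_n]$, and let $\hat v_\ell$ be the piecewise affine interpolant of $v^0,\dots,v^N$. With
\[
k_\ell=\sum_{j=0}^{N-1}\kappa_j\delta_{t_j},\qquad g_\ell=f_\ell-Bu_\ell^0,
\]
the scheme reads
\begin{equation}\label{scheme2}
\hat v_\ell'+Av_\ell+B(k_\ell*v_\ell)=g_\ell\quad\text{almost everywhere in }(0,T).
\end{equation}

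\noindent\textbf{Assumption $(\mathbf D)$.} \emph{We have $k_\ell\in\Pos_\omega(T)$ and $k_\ell\wsconv k$. Moreover, $v^0_\ell\to v_0$ in $H$, $u^0_\ell\to u_0$ in $V_B$, and $f_\ell\to f$ in $L^{p'}(V_A')+L^1(H)$.}

\medskip
For $f^n$, one can take the mean value of $f$ over $(t_{n-1},t_n)$. Suitable weights always exist.

\begin{lemma}\label{LemWeights}
Assume $(\mathbf K)$ and put $\Lambda(r)=(1-|r|)_+$. The weights
\begin{equation}\label{weights}
\kappa_j=\int_{[0,T)}\Lambda(s/\tau-j)\,e^{\omega(t_j-s)}\,k(\mathrm ds)
\end{equation}
satisfy $k_\ell\in\Pos_\omega(T)$, $\|k_\ell\|\le e^{\omega\tau}\|k\|$, and $k_\ell\wsconv k$. If $k$ is a nonnegative, nonincreasing, convex function, the same holds with $\omega=0$ for the product quadrature $\kappa_j=\int_{t_j}^{t_{j+1}}k(s)\diff s$.
\end{lemma}

\begin{proof}
Splitting the integral in \eqref{pos} according to the residue of $t$ modulo $\tau$, we see that $k_\ell\in\Pos_\omega(T)$ if and only if
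\begin{equation}\label{posdisc}
\sum_{1\le j\le n\le N}e^{-\omega t_{n-j}}\kappa_{n-j}\varphi_j\varphi_n\ge0\quad\text{for all }(\varphi_n)\in\R^N .
\end{equation}
For the weights \eqref{weights}, this sum equals $\tau^{-1}\int_0^T(k^\omega*\varphi)\varphi\diff t\ge0$, where $k^\omega=e^{-\omega s}k$ and $\varphi$ is the step function with values $\varphi_n$. The bound for $\|k_\ell\|$ follows from $\sum_j\Lambda(s/\tau-j)\le1$. By dominated convergence, $(Jk_\ell)(t)\to(Jk)(t)$ whenever $t<T$ is not an atom of $k$. Hence $Jk_\ell\to Jk$ in $L^1(0,T)$.

In the second case, $(\kappa_j)$ is nonnegative, nonincreasing, and convex. It is therefore a nonnegative combination of the constant sequence and the sequences $((n-j)_+)_j$, $1\le n<N$. The matrices $((n-|i-j|)_+)_{i,j}$ are Gram matrices of indicator functions. Thus $(\kappa_{|i-j|})_{i,j}$ is positive semidefinite, which implies \eqref{posdisc}. The remaining claims follow from $\|k_\ell\|=\|k\|$ and $(Jk_\ell)(t)=(Jk)(t_{j+1})$ on $[t_j,t_{j+1})$.
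\end{proof}

\subsection{Existence, uniqueness, and a priori estimates for the time discrete problem}

\begin{theorem}[Time discrete problem]\label{ThmDisc}
Assume $(\mathbf A)$, $(\mathbf B)$, $(\mathbf K)$, and $(\mathbf D)$. For all large $\ell$, the scheme \eqref{scheme} has a unique solution, and $\|v_\ell\|_\X+\|\hat v_\ell\|_{\C(H)}\le c$ uniformly in $\ell$. Moreover, for all $z\in\C^1([0,T];V)$ and $t\in[0,T]$,
\begin{equation}\label{compare}
\begin{split}
\tfrac12e^{-2\omega t}\|\hat v_\ell(t)-z(t)\|_H^2+Q_{k_\ell}(v_\ell-z;t)
&\le\tfrac12\|v_\ell^0-z(0)\|_H^2+\tfrac\tau4\|z'\|_{L^2(H)}^2\\
&\quad+\int_0^te^{-2\omega s}\langle g_\ell-Av_\ell-z'-B(k_\ell*z),v_\ell-z\rangle\diff s .
\end{split}
\end{equation}
\end{theorem}

\begin{proof}
For large $\ell$, we have $k_\ell\ne0$. A positive semidefinite symmetric matrix with zero diagonal vanishes, so \eqref{posdisc} gives $\kappa_0>0$. The operator $\tau^{-1}I+A+\kappa_0B:V\to V'$ is then hemicontinuous, strictly monotone, and coercive. By the Browder--Minty theorem \cite[Theorem~26.A]{Zeidler}, it is bijective. This determines $v^1,\dots,v^N$ successively.

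On $(t_{n-1},t_n)$, we have $v_\ell-\hat v_\ell=(t_n-s)\hat v_\ell'$. Since $(a-b,a)\ge-\frac14\|b\|_H^2$, it follows that
\[
(\hat v_\ell'-z',v_\ell-z)\ge\frac12\frac{\mathrm d}{\mathrm ds}\|\hat v_\ell-z\|_H^2-\frac\tau4\|z'\|_H^2 .
\]
Subtracting $z'+B(k_\ell*z)$ from \eqref{scheme2} and testing with $e^{-2\omega s}(v_\ell-z)$ now gives \eqref{compare}.

Take $z=0$, and split $f_\ell$ into parts that are bounded in $L^{p'}(V_A')$ and $L^1(H)$. The coercivity of $A$, Young's inequality, and an integration by parts in the term $Bu^0_\ell$ yield
\[
\tfrac12e^{-2\omega t}\|\hat v_\ell(t)\|_H^2+Q_{k_\ell}(v_\ell;t)+\frac{\mu_A}2\int_0^te^{-2\omega s}\|v_\ell\|_{V_A}^p\diff s\le c\,(1+\|v_\ell\|_\E).
\]
By Lemma~\ref{LemCoerc} and $\|v_\ell\|_{L^\infty(H)}\le\|\hat v_\ell\|_{\C(H)}$, the maximum of the left-hand side controls $\|v_\ell\|_\E^2$. The bounds follow.
\end{proof}

\subsection{Convergence of approximate solutions and existence of a solution}

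\begin{theorem}[Existence via strong convergence]\label{MainThm}
Assume $(\mathbf A)$, $(\mathbf B)$, and $(\mathbf K)$. Then \eqref{P} has exactly one solution $v$. It satisfies $v\in\C(H)$, $v(0)=v_0$, and $Jv\in\C(V_B)$. For every discretisation satisfying $(\mathbf D)$, the whole sequence converges:
\begin{equation}\label{conv}
\|v_\ell-v\|_\E+\|\hat v_\ell-v\|_{\C(H)}+\int_0^T\langle Av_\ell-Av,v_\ell-v\rangle\diff t\to0 .
\end{equation}
Moreover, $v_\ell\wconv v$ in $L^p(V_A)$ and $Av_\ell\wconv Av$ in $L^{p'}(V_A')$.
\end{theorem}

The proof relies on the next lemma. For $y\in W^{1,1}(V_B')$ and $w\in\X$ with $Jw\in\C(V_B)$, we use the convention
\[
\int_0^te^{-2\omega s}\langle y,w\rangle\diff s:=e^{-2\omega t}\langle y(t),(Jw)(t)\rangle-\int_0^t\langle(e^{-2\omega s}y)',Jw\rangle\diff s .
\]

\begin{lemma}[Approximation and integration by parts]\label{LemPI}
Assume $(\mathbf B)$ and $(\mathbf K)$. Let $w\in\X$, $w_0\in H$, and $g\in\F$ satisfy
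\begin{equation}\label{lin}
w+B(k*Jw)=w_0+Jg .
\end{equation}
Then $w\in\C(H)$, $w(0)=w_0$, and $Jw\in\C(V_B)$. There are $z_n\in\C^1([0,T];V)$ with
\begin{equation}\label{approx}
\|z_n-w\|_\X\to0,\qquad|z_n'+B(k*z_n)-g|_*\to0 .
\end{equation}
The functions $Q_k(z_n;\cdot)$ converge uniformly. Their limit, denoted by $Q_k(w;\cdot)$, is nonnegative, satisfies \eqref{coerc} with $m=k$, and for all $t\in[0,T]$
\begin{equation}\label{PI}
\tfrac12e^{-2\omega t}\|w(t)\|_H^2+\omega\int_0^te^{-2\omega s}\|w\|_H^2\diff s+Q_k(w;t)=\tfrac12\|w_0\|_H^2+\int_0^te^{-2\omega s}\langle g,w\rangle\diff s .
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho_\eps\in\C_c^\infty(0,\eps)$ be nonnegative with integral one, and put $m_\eps=\delta_0-\rho_\eps$. For $x\in V$, define
\[
z=x+\rho_\eps*(w-x)=\rho_\eps*w+m_\eps*x .
\]
Since $Jw\in L^\infty(V)$ and $\rho_\eps*w=\rho_\eps'*Jw$, we have $z\in\C^1([0,T];V)$ and $z(0)=x$. Convolving \eqref{lin} with $\rho_\eps'$ gives $(\rho_\eps*w)'+B(k*\rho_\eps*w)=\rho_\eps w_0+\rho_\eps*g$. Therefore
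\[
z'+B(k*z)-g=\rho_\eps(w_0-x)-m_\eps*g+(m_\eps*k)*Bx .
\]
As $\eps\to0$, we have $m_\eps\wsconv0$ and $m_\eps*k\wsconv0$, since $\|Jm_\eps\|_{L^1}\le\eps$. By Lemma~\ref{LemRes} and the convergence of mollifications in $L^{p'}(V_A')$ and $L^1(H)$, the last two terms tend to zero in $|\cdot|_*$. The first term satisfies $|\rho_\eps(w_0-x)|_*\le\|w_0-x\|_H$. Also, $z\to w$ in $L^p(V_A)$. Choosing first $x$ close to $w_0$ and then $\eps$ small, we obtain a sequence $z_n$ with
\[
z_n(0)\to w_0\text{ in }H,\qquad z_n\to w\text{ in }L^p(V_A),\qquad|z_n'+B(k*z_n)-g|_*\to0 .
\]

For any $z\in\C^1([0,T];V)$, formula \eqref{PI} holds with $z$, $z(0)$, and $z'+B(k*z)$ in place of $w$, $w_0$, and $g$. Together with Lemma~\ref{LemCoerc}, it gives
\[
\|z\|_\E^2\le c\|z(0)\|_H^2+c\,|z'+B(k*z)|_*\big(\|z\|_{L^p(V_A)}+\|z\|_\E\big).
\]
Applied to differences, this shows that $(z_n)$ is a Cauchy sequence for $\|\cdot\|_\E$. Hence $z_n\to w$ in $\C(H)$ and $Jz_n\to Jw$ in $\C(V_B)$, which proves the continuity statements and \eqref{approx}. In \eqref{PI} for $z_n$, all terms other than $Q_k(z_n;t)$ now converge uniformly in $t$. This proves the remaining claims.
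\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainThm}]
Uniqueness follows from Theorem~\ref{ThmStab} below, whose proof uses only Lemma~\ref{LemPI}. A discretisation satisfying $(\mathbf D)$ exists by Lemma~\ref{LemWeights}. It therefore suffices to show that every subsequence has a further subsequence that converges to a solution in the stated sense. Put $g=f-Bu_0$, so that $g_\ell\to g$ in $\F$.

\emph{Step 1: The limit equation.} By Theorem~\ref{ThmDisc}, there are $v\in\X$ and $a\in L^{p'}(V_A')$ such that, along a subsequence,
\[
v_\ell\wconv v\text{ in }L^p(V_A),\qquad v_\ell\wsconv v\text{ in }L^\infty(H),\qquad Av_\ell\wconv a\text{ in }L^{p'}(V_A').
\]
We have $J(v_\ell-\hat v_\ell)(t_n)=\frac\tau2(v^n-v^0)$, and hence $\|J(v_\ell-\hat v_\ell)\|_{\C(H)}\le c\tau$. Thus also $\hat v_\ell\wsconv v$ in $L^\infty(H)$. Since $Jk_\ell\to Jk$ in $L^1(0,T)$, the sequence $k_\ell*Jv_\ell=(Jk_\ell)*v_\ell$ converges weakly to $k*Jv$ in $L^2(H)$. It is bounded in $L^\infty(V_B)$, so it converges weakly in $L^2(V_B)$ as well. Integrating \eqref{scheme2} and passing to the limit, we find
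\[
v+B(k*Jv)=v_0+J(g-a).
\]
Lemma~\ref{LemPI} gives the continuity statements. It also gives $z_n\to v$ in $\X$ such that $r_n:=g-a-z_n'-B(k*z_n)$ satisfies $|r_n|_*\to0$.

\emph{Step 2: Comparison with $z_n$.} We have
\[
g_\ell-Av_\ell-z_n'-B(k_\ell*z_n)=(a-Av_\ell)+r_n+(g_\ell-g)-(k_\ell-k)*Bz_n .
\]
For fixed $n$, the last two terms tend to zero in $|\cdot|_*$ by Lemma~\ref{LemRes}. The norms $\|v_\ell-z_n\|_\X$ are bounded uniformly in $\ell$ and $n$. Put
\[
M_\ell(t)=\int_0^te^{-2\omega s}\langle Av_\ell-a,v_\ell-v\rangle\diff s .
\]
Then \eqref{compare} with $z=z_n$ yields
\begin{equation}\label{key}
\limsup_{\ell\to\infty}\max_{t\in[0,T]}\Big(\tfrac12e^{-2\omega t}\|\hat v_\ell(t)-z_n(t)\|_H^2+Q_{k_\ell}(v_\ell-z_n;t)+M_\ell(t)\Big)\le\eps_n,
\end{equation}
where $\eps_n=\frac12\|v_0-z_n(0)\|_H^2+c|r_n|_*+c\|v-z_n\|_{L^p(V_A)}\to0$.

\emph{Step 3: Conclusion.} The first two terms in \eqref{key} are nonnegative, so $\limsup_\ell M_\ell(T)\le0$. By \eqref{Minty}, $a=Av$, and $v$ is a solution. The integrand of $M_\ell$ is then nonnegative, and the integral in \eqref{conv} tends to zero. Moreover, \eqref{key} and Lemma~\ref{LemCoerc} give
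\[
\limsup_{\ell\to\infty}\big(\|\hat v_\ell-z_n\|_{\C(H)}^2+\|Jv_\ell-Jz_n\|_{\C(V_B)}^2\big)\le c\,\eps_n .
\]
Letting $n\to\infty$ shows that $\hat v_\ell\to v$ in $\C(H)$ and $Jv_\ell\to Jv$ in $\C(V_B)$. Finally, $v_\ell=\hat v_\ell(t_n)$ on $(t_{n-1},t_n]$, and $v$ is uniformly continuous. Hence $v_\ell\to v$ in $L^\infty(H)$.
\end{proof}

\begin{remark}
If $k\in W^{1,1}(0,T)$, then $k*w=k(0)Jw+k'*Jw$. Hence $Kv\in\C(V_B)$ and $k*v_\ell\to k*v$ in $\C(V_B)$. For the product quadrature, $k_\ell*v_\ell=(k*v_\ell)(t_n)$ on $(t_{n-1},t_n)$. The discrete memory term thus converges to $Kv$ strongly in $L^\infty(V_B)$, and the convergence of $\hat v_\ell'$ can be read off from \eqref{scheme2}. For $k(t)=\lambda e^{-\lambda t}$, this is the scheme of \cite{EEK}. We recover \cite[Theorem~4.2]{EEK}, with strong continuity in place of weak continuity and with strong convergence in place of weak* convergence.
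\end{remark}

\section{Uniqueness and continuous dependence on the problem data}\label{S5}

\begin{theorem}[Stability]\label{ThmStab}
Assume $(\mathbf A)$, $(\mathbf B)$, and $(\mathbf K)$. Let $v$ and $\tilde v$ be solutions with data $(u_0,v_0,f)$ and $(\tilde u_0,\tilde v_0,\tilde f)$, and write $f-\tilde f=h_0+h_1$ with $h_0\in L^{p'}(V_A')$, $h_1\in L^1(H)$. Then
\begin{multline*}
\|v-\tilde v\|_\E^2+\int_0^T\langle Av-A\tilde v,v-\tilde v\rangle\diff t\\
\le c\Big(\|v_0-\tilde v_0\|_H^2+\|u_0-\tilde u_0\|_{V_B}^2+\|h_1\|_{L^1(H)}^2+\|h_0\|_{L^{p'}(V_A')}\|v-\tilde v\|_{L^p(V_A)}\Big),
\end{multline*}
where $c$ does not depend on $A$. In particular, solutions are unique and \eqref{Lip} holds.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{LemPI} to $w=v-\tilde v$ with $g=h_0+h_1-B(u_0-\tilde u_0)-(Av-A\tilde v)$. For all $t$, formula \eqref{PI} gives
\begin{multline*}
\tfrac12e^{-2\omega t}\|w(t)\|_H^2+Q_k(w;t)+\int_0^te^{-2\omega s}\langle Av-A\tilde v,w\rangle\diff s\\
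\le\tfrac12\|v_0-\tilde v_0\|_H^2+c\big(\|u_0-\tilde u_0\|_{V_B}+\|h_1\|_{L^1(H)}\big)\|w\|_\E+\|h_0\|_{L^{p'}(V_A')}\|w\|_{L^p(V_A)} .
\end{multline*}
The three terms on the left are nonnegative. Take the maximum over $t$, and use \eqref{coerc} and Young's inequality.
\end{proof}

\begin{theorem}[Perturbation of the kernel]\label{ThmKernel}
Assume $(\mathbf A)$, $(\mathbf B)$, and $(\mathbf K)$. Let $m_\ell\in\Pos_\omega(T)$ be nonzero kernels with $m_\ell\wsconv k$, and let $w_\ell$ be the solution with kernel $m_\ell$ and the same data as $v$. Then $\|w_\ell-v\|_\E\to0$.
\end{theorem}

\begin{proof}
Discretise the problem with kernel $m_\ell$ by the weights \eqref{weights}, using the exact initial data and the mean values of $f$. By Theorem~\ref{MainThm} and Lemma~\ref{LemWeights}, we can choose $N_\ell\ge\ell$ such that the discrete kernel $k_\ell$ and the discrete solution $v_\ell$ satisfy
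\[
\|Jk_\ell-Jm_\ell\|_{L^1}+\|v_\ell-w_\ell\|_\E\le1/\ell,\qquad\|k_\ell\|\le e^{\omega T}\|m_\ell\| .
\]
This sequence of discretisations satisfies $(\mathbf D)$ for the kernel $k$. Hence $\|v_\ell-v\|_\E\to0$.
\end{proof}

The Lipschitz estimate with respect to $1/\lambda$ in \cite[Theorem~5.3]{EEK} requires $v\in L^2(V_B)$. Theorem~\ref{ThmKernel} gives no rate, but it needs no additional regularity. It includes the singular limit $\lambda e^{-\lambda t}\wsconv\delta_0$ as $\lambda\to\infty$.

\section{Necessity of the condition on the kernel}\label{S6}
\subsection{Stability implies positivity}

\begin{theorem}[Instability]\label{ThmNec}
Let $k$ be a kernel on $[0,T)$. Suppose that there is $T'<T$ such that $k\notin\Pos_\omega(T')$ for every $\omega\ge0$. Then there are separable Hilbert spaces as in \eqref{embed}, operators satisfying $(\mathbf A)$ with $p=4$ and $(\mathbf B)$, and solutions $v,v_n\in\C(H)$ with $u_0=0$ and right-hand sides $f,f_n\in L^1(H)$, such that
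\[
0<d_n:=\|v_n(0)-v(0)\|_H+\|f_n-f\|_{L^1(H)}\to0,\qquad\frac{\|v_n(T)-v(T)\|_H}{d_n}\to\infty .
\]
\end{theorem}

\begin{proof}
Let $\mathcal D$ be the set of smooth functions $\varphi:[0,T]\to\R^d$, with $d$ arbitrary, that vanish near $0$. For $\varphi\in\mathcal D$ and $\sigma>\max P_\varphi\ge0$, put
\[
P_\varphi(t)=\int_0^t(k*\varphi)\cdot\varphi\diff s,\qquad r=\big(2(\sigma-P_\varphi)\big)^{1/2}.
\]

\emph{Step 1: For every $M>0$, there are $\varphi$ and $\sigma$ with}
\begin{equation}\label{gain}
r(T)>M\Big(r(0)+\int_0^Tr\diff s\Big).
\end{equation}
Suppose that this fails for some $M$. Applying the reverse inequality to $\varphi(\cdot-T+t)$ gives $r(t)\le M\big((1+T)r(0)+\int_0^tr\diff s\big)$ for all $t$. By Gronwall's lemma, $r(T)\le M_1r(0)$, with $M_1$ independent of $\varphi$ and $\sigma$. Letting $\sigma\downarrow\max P_\varphi$, we see that the sublinear functional
\[
\mathcal N(F)=F(T)+M_1^2\max_{[0,T]}F,\qquad F\in\C([0,T]),
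\]
is nonnegative on $\{P_\varphi:\varphi\in\mathcal D\}$. This set is a convex cone, since $P_{(\varphi,\psi)}=P_\varphi+P_\psi$.

Apply the Hahn--Banach theorem to the sublinear functional $F\mapsto\inf_\varphi\mathcal N(F+P_\varphi)$. This yields a linear functional $L\le\mathcal N$ with $L(P_\varphi)\ge0$ for all $\varphi$. As $L(F)-F(T)\le0$ whenever $F\le0$, we have $L=\delta_T+\pi$ with a finite nonnegative measure $\pi$. With the bounded function $\phi(s)=1+\pi([s,T])\ge1$, we obtain
\[
\int_0^T\phi\,(k*\varphi)\,\varphi\diff s\ge0,
\]
first for scalar $\varphi\in\mathcal D$ and then, by density, for all $\varphi\in L^2(0,T)$.

Let $t\le T'$. We apply this inequality to the translates of $1_{(0,t)}\varphi$ by $h\in(0,T-T')$ and integrate over $h$. The result is
\[
\int_0^t\Phi\,(k*\varphi)\,\varphi\diff s\ge0,\qquad\Phi(s)=\int_0^{T-T'}\phi(s+h)\diff h .
\]
On $[0,T']$, the function $\Phi$ is Lipschitz and at least $T-T'$. Hence $e^{-2\omega s}/\Phi$ is nonincreasing for large $\omega$. Now \eqref{weight} gives $k\in\Pos_\omega(T')$, a contradiction.

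\emph{Step 2: Finite-dimensional linear problems.} Choose $\varphi$ and $\sigma$ satisfying \eqref{gain} with $M=n$. Take $b\ge1$ so large that $\varrho=(r^2-|\varphi|^2/b)^{1/2}$ is positive on $[0,T]$. On $E_n=\R\times\R^d$, define
\[
w_n=(\varrho,b^{-1/2}\varphi),\qquad B_n=\operatorname{diag}(1,bI),\qquad h_n=(k*\varrho,0).
\]
Then $|w_n|=r>0$. The function
\[
q=h_n-w_n'-B_n(k*w_n)=-\big(\varrho',\,b^{-1/2}\varphi'+b^{1/2}k*\varphi\big)
\]
is smooth, and $q\cdot w_n=-rr'-P_\varphi'=0$. The matrix $S_n=(qw_n^\top-w_nq^\top)/|w_n|^2$ is therefore smooth and skew-symmetric, and $S_nw_n=q$. Since $\|h_n\|_{L^1}\le\|k\|\int_0^Tr\diff s$, we arrive at
\begin{equation}\label{wn}
w_n'+S_n(t)w_n+B_n(k*w_n)=h_n,\qquad|w_n(T)|>\frac n{1+\|k\|}\big(|w_n(0)|+\|h_n\|_{L^1}\big).
\end{equation}

\emph{Step 3: One autonomous problem.} Extend $S_n$ to $\R$ by its values at the endpoints. Let $\alpha_n\ge1$ bound both the operator norm and the Lipschitz constant of $S_n$. For sequences $y=(y_n)$ with $y_n\in E_n$, put $\|y\|_Y^2=\sum\alpha_n|y_n|^2$. Let $H$, $V_A$, $V_B$ be the Hilbert spaces of pairs $(x,y)$, $x\in\R$, with squared norms
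\[
x^2+\sum|y_n|^2,\qquad x^2+\|y\|_Y^2,\qquad x^2+\sum B_ny_n\cdot y_n,
\]
respectively. Then \eqref{embed} holds. Let $B$ be the Riesz map of $V_B$, and define
\[
\langle A(x,y),(\tilde x,\tilde y)\rangle=(x+x^3)\tilde x+\|y\|_Y^2\,(y,\tilde y)_Y+\sum S_n(x)y_n\cdot\tilde y_n .
\]
The operator $A$ is continuous and has cubic growth, and $\langle A(x,y),(x,y)\rangle\ge x^4+\|y\|_Y^4$. It is monotone. Indeed, since the $S_n$ are skew-symmetric,
\begin{multline*}
\langle A(x,y)-A(\tilde x,\tilde y),(x-\tilde x,y-\tilde y)\rangle\\
\ge|x-\tilde x|^2+\tfrac12\big(\|y\|_Y^2+\|\tilde y\|_Y^2\big)\|y-\tilde y\|_Y^2-|x-\tilde x|\,\|\tilde y\|_Y\|y-\tilde y\|_Y\ge0 .
\end{multline*}

The function $v(t)=(t,0)$ solves \eqref{P} with $u_0=0$ and some $f\in L^1(H)$. Regard $E_n$ as a space of sequences with a single nonzero entry. By \eqref{wn}, the function $v_n(t)=(t,\eps_nw_n(t))$ is a solution with right-hand side
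\[
f_n=f+\big(0,\ \eps_nh_n+\eps_n^3\alpha_n^2|w_n|^2w_n\big).
\]
For sufficiently small $\eps_n>0$, the inequality in \eqref{wn} gives $0<d_n\le1/n$ and $\|v_n(T)-v(T)\|_H\ge nd_n/(1+\|k\|)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmIntro}]
If (a) fails at some time $T'$, then Theorem~\ref{ThmNec} shows that (b) fails for every $T>T'$.

Conversely, assume (a) and let $T>0$. Choose $T_1>T$ such that $k\ne0$ on $[0,T_1)$. If $k$ vanished on $[0,T)$, then $Q_k(w;s)=0$ for all $w$ and all $s\le T$, contradicting Lemma~\ref{LemCoerc} on $(0,T_1)$. Thus $(\mathbf K)$ holds on $(0,T)$, and (b) follows from Theorems~\ref{MainThm} and~\ref{ThmStab}.
\end{proof}

\subsection{Existence and uniqueness do not imply positivity}

Let $\xi_n=100^n$ and $\eta_n=100^n+4^n$ for $n\ge1$, and let $\eta_0=0$. Define the continuous kernel
\begin{equation}\label{exotic}
k=k_0+\sum_{n\ge1}e_n,\qquad k_0(t)=\sum_{n\ge0}2^{-n}\cos\eta_nt,\qquad e_n(t)=16^{-n}(t-1)_+\cos\xi_nt .
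\end{equation}

\begin{theorem}\label{ThmExotic}
For the kernel \eqref{exotic}, problem \eqref{P} has exactly one solution for every $T>0$, all $A$, $B$ satisfying $(\mathbf A)$, $(\mathbf B)$, and all data. However, $k\notin\Pos_\omega(T)$ for all $T>1$ and $\omega\ge0$.
\end{theorem}

\begin{proof}
We have $k_0(t)=\int e^{i\eta t}\nu(\mathrm d\eta)$, where $\nu=\sum_{n\ge0}2^{-n-1}(\delta_{\eta_n}+\delta_{-\eta_n})$ has mass $2$. In particular, $k_0\in\Pos_0(T)$. For $n\ge1$, every atom of $\nu$ other than $\eta_n$ has distance at least $0.9\,\xi_n$ from $\xi_n$. Consequently,
\begin{equation}\label{gamma}
\gamma_n:=\int\frac{\nu(\mathrm d\eta)}{\eta-\xi_n}\ge\tfrac14\,8^{-n},\qquad\int\frac{\nu(\mathrm d\eta)}{(\eta-\xi_n)^2}\le32^{-n}.
\end{equation}

\emph{Step 1: Positivity fails.} Let $T>1$. Take a nonzero $\zeta\ge0$ in $\C_c^\infty(0,\min\{1,T-1\})$, and put $\phi=\zeta-\zeta(\cdot-1)$. The function $F(s)=e^{-\omega s}\int\phi(t)\phi(t-s)\diff t$ is nonpositive and not identically zero on $(1,\infty)$. The sum of the integrals \eqref{pos} for $\varphi=e^{\omega t}\phi\cos\xi_nt$ and $\varphi=e^{\omega t}\phi\sin\xi_nt$ is $\int_0^\infty k(s)F(s)\cos\xi_ns\diff s$.

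Two integrations by parts show that the cosine transforms of $F$ and $(s-1)_+F$ on $(0,\infty)$ are $O(\theta^{-2})$ at frequency $\theta$. By \eqref{gamma}, the sum therefore equals
\[
\tfrac12\,16^{-n}\int_1^\infty(s-1)F(s)\diff s+O(32^{-n}),
\]
which is negative for large $n$.

\emph{Step 2: Uniqueness.} Suppose that the difference $w$ of two solutions vanishes on $(0,j)$, where $j\ge0$. Then $k*Jw=k_0*Jw$ up to time $\min\{j+1,T\}$. Lemma~\ref{LemPI} for $k_0$ and the monotonicity of $A$ show that $w$ vanishes up to that time. Induction gives $w=0$.

\emph{Step 3: Estimates for $e_n$.} We complexify the spaces. For $w\in\X$ with $Jw\in\C(V_B)$, put
\[
(J_\eta w)(t)=\int_0^te^{-i\eta s}w(s)\diff s,\qquad G_n(w;t)=8^{-n/2}\max_{0\le s\le t}\|(J_{\xi_n}w)(s)\|_B,
\]
and $G_n(w;t)=0$ for $t\le0$. Integration by parts shows that $J_\eta w\in\C(V_B)$, and that its norm on $[0,t]$ is at most $(1+|\eta|T)$ times that of $Jw$. We have
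\[
(e_n*w)(t)=16^{-n}\operatorname{Re}\big(e^{i\xi_nt}Z_n(t)\big),\qquad Z_n(t)=\int_0^{(t-1)_+}(J_{\xi_n}w)(s)\diff s .
\]
Thus $e_n*w\in\C^1([0,T];V_B)$, and $\|Z_n\|_B+\|Z_n'\|_B\le c\,8^{n/2}G_n(w;t-1)$ on $[0,t]$. For $y$ in the same class as $w$, it follows that
\begin{align}
\Big|\int_0^t\langle B(e_n*w),y\rangle\diff s\Big|&\le c\,2^{-n}G_n(w;t-1)\,G_n(y;t),\label{e1}\\
\|J_{\xi_n}(e_m*w)(t)\|_B&\le c\,2^{-m}8^{-n/2}G_m(w;t-1).\label{e2}
\end{align}
For \eqref{e1}, write $e^{-i\xi_ns}y=(J_{\xi_n}y)'$ and integrate by parts. Estimate \eqref{e2} is immediate for $m=n$. For $m\ne n$, integrate by parts and use $|\xi_n\pm\xi_m|\ge0.9\,\xi_n\ge8^{n/2}$.

\emph{Step 4: Uniform bounds.} The kernel $k^L=k_0+e_1+\dots+e_L$ satisfies $(\mathbf K)$, since $k_0-1\in\Pos_0(T)$ and Example~\ref{Ex}(iii) applies to $1+e_1+\dots+e_L$. Let $v=v_L$ be the corresponding solution. We apply Lemma~\ref{LemPI} with the kernel $k_0$ and $\omega=0$, moving the terms $B(e_n*v)$ into $g$. Put
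\[
E(t)=\max_{s\le t}\big(\|v(s)\|_H^2+Q_{k_0}(v;s)\big)+\int_0^t\|v\|_{V_A}^p\diff s,\qquad G(t)=\sup_nG_n(v;t).
\]
All constants below are independent of $L$ and $n$. For smooth $z$, differentiation shows that $2Q_{k_0}(z;t)=\int\|(J_\eta z)(t)\|_B^2\,\nu(\mathrm d\eta)$. By \eqref{approx} and Fatou's lemma,
\begin{equation}\label{Fatou}
\int\|(J_\eta v)(t)\|_B^2\,\nu(\mathrm d\eta)\le2E(t).
\end{equation}
In particular, $(k_0*v)(t)=\int e^{i\eta t}(J_\eta v)(t)\,\nu(\mathrm d\eta)$ is bounded in $V_B$, so the differential equation holds in $L^1(V')$.

Let $W=(J_{\xi_n}v)(t)$, which lies in the complexification of $V$. Integration by parts gives
\[
J_{\xi_n}(k_0*v)(t)=\int\frac{e^{i(\eta-\xi_n)t}(J_\eta v)(t)-W}{i(\eta-\xi_n)}\,\nu(\mathrm d\eta)=i\gamma_nW+R,
\]
where $\|R\|_B^2\le2\cdot32^{-n}E(t)$ by \eqref{gamma} and \eqref{Fatou}. Applying $J_{\xi_n}$ to the differential equation, we get
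\[
i\xi_nW+i\gamma_nBW=v_0-e^{-i\xi_nt}v(t)+J_{\xi_n}(f-Av)(t)-B\Big(R+J_{\xi_n}\Big(u_0+\sum_{m\le L}e_m*v\Big)(t)\Big).
\]
We pair this with $\overline W$ and take imaginary parts. Both terms on the left then have the same sign. The growth condition on $A$, the bound $\|J_{\xi_n}u_0\|_B\le c/\xi_n$, and \eqref{e2} yield
\[
\gamma_n\|W\|_B^2\le c\,(1+E(t))+c\,8^{-n/2}\big(1+E(t)^{1/2}+G(t-1)\big)\|W\|_B .
\]
By \eqref{gamma}, it follows that $G(t)^2\le c\,(1+E(t)+G(t-1)^2)$. In particular, $G(t)$ is finite for all $t$, by induction. On the other hand, \eqref{PI}, \eqref{coerc}, \eqref{e1}, and the coercivity of $A$ give $E(t)\le c\,(1+G(t-1)G(t))$. Together, these estimates imply $G(t)^2\le c\,(1+G(t-1)^2)$. Hence $G(T)$ and $E(T)$ are bounded uniformly in $L$.

\emph{Step 5: Passage to the limit.} Let $L'>L$ and $w=v_L-v_{L'}$. By Step~4, $G_n(w;T)\le c$. Lemma~\ref{LemPI} for $k_0$ and \eqref{e1} give
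\begin{multline*}
\max_{s\le t}\big(\|w(s)\|_H^2+\|(Jw)(s)\|_B^2\big)+\int_0^t\langle Av_L-Av_{L'},w\rangle\diff s\\
\le c\sum_{n\ge1}2^{-n}G_n(w;t-1)+c\,2^{-L}.
\end{multline*}
For $t\le1$, the sum vanishes. If the left-hand side tends to zero at time $t-1$ as $L,L'\to\infty$, then so does each $G_n(w;t-1)$, and by dominated convergence so does the sum. By induction, the left-hand side tends to zero for $t=T$.

Thus $v_L$ converges with respect to $\|\cdot\|_\E$ to some $v\in\X$. Along a subsequence, $v_L\wconv v$ in $L^p(V_A)$, $Av_L\wconv a$ in $L^{p'}(V_A')$, and $\int_0^T\langle Av_L,v_L\rangle\diff t$ converges to some number $\beta$. Letting $L'\to\infty$ and then $L\to\infty$ in $\int_0^T\langle Av_L-Av_{L'},v_L-v_{L'}\rangle\diff t$ shows that $\beta=\int_0^T\langle a,v\rangle\diff t$. By \eqref{Minty}, $a=Av$. Since $k^L\to k$ uniformly on $[0,T]$, we can pass to the limit in \eqref{sol}, and $v$ is a solution.
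\end{proof}

\end{document}
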